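\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{KdV-like solitary waves in FPU-lattices\\ as a regular perturbation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

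\begin{abstract}
We give a short proof of the theorem of Chen and Herrmann on KdV-like solitary waves in two-dimensional FPU-lattices. In terms of the bond strains, the traveling wave equation consists of a local nonlinearity and a single matrix symbol. Splitting off the double pole of this symbol leaves the ODE for the KdV wave with a regular perturbation, which we solve by one contraction. The proof works in any space dimension and yields the error bound in $\sH^1$.
\end{abstract}

\noindent Keywords: \emph{FPU-lattices, KdV limit of lattice waves, regular perturbation}\\[2pt]
MSC (2010): 37K60, 37K40, 74H10

{\scriptsize\tableofcontents}

\section{Introduction}

The study of nonlinear waves in atomic chains goes back to the numerical experiment \cite{FPU55}, and its relation to the Korteweg--de Vries (KdV) equation to the formal analysis in \cite{ZK65}. Friesecke and Pego \cite{FP99} proved that chains with nearest-neighbor forces carry exact solitary waves which, after rescaling, approach the KdV soliton as their speed decreases to the sound speed. Herrmann and Mikikits-Leitner \cite{HML16} covered forces of any finite range, and Akpan and Wright \cite{AW25} forces of infinite range. Lattice waves have also been constructed by variational methods \cite{FW94} and on center manifolds \cite{Ioo00}; see \cite{Vai22} for a survey.

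If the particles move in the plane, the wave profile becomes vector-valued. Friesecke and Matthies \cite{FM03} treated longitudinal waves along an axis of the square lattice, for which a scalar equation remains. Chen and Herrmann \cite{CH18} then obtained KdV-like waves for general lattice geometries and propagation directions. They invert a singularly perturbed linearization uniformly in the small parameter, using cut-offs in space and frequency and a compactness argument by contradiction.

We know of no other proof of their theorem. For scalar problems, the shortest route known to us is that of \cite{FP99} in the form given in \cite{IP24,AW25}, where long-range forces are admitted as well. There one proves that the inverse of the linear part converges in operator norm. One then estimates the effect of the averaging operators on the nonlinear terms, bounds the residual of the limit wave, and inverts the perturbed linearization by a Neumann series.

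In this paper we show that the theorem of \cite{CH18} requires none of these steps. After a change of unknowns, the only fact about the linear lattice that we need is the leading term in the Laurent expansion of one function of one variable. The argument does not depend on the dimension and hence includes three-dimensional lattices, which were left open in \cite{CH18}.

\subsection{Setting of the problem}

We consider unit masses labeled by the points $p$ of a lattice in $\R^n$, each of them linked to its neighbors $p\pm b_1,\dots,p\pm b_M$. The displacements $q_p(t)\in\R^n$ obey
\begin{equation*}
\ddot q_p=\sum_{m=1}^M\Big(F^m(q_{p+b_m}-q_p)-F^m(q_p-q_{p-b_m})\Big),
\end{equation*}
where the bond forces $F^m:\R^n\to\R^n$ are normalized by $F^m(0)=0$. The square lattice of \cite{CH18}, for instance, has $n=2$ and the bonds $(1,0)$, $(0,1)$, $(1,\pm1)$. Given a direction $\kappa$, we set $k_m:=\kappa\cdot b_m$ and seek long waves of small amplitude,
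\[
q_p(t)=\eps\, Q\big(\eps(\kappa\cdot p-c_\eps t)\big).
\]
The profile $Q$ must then solve the advance-delay-differential equation
\begin{equation}\label{dde}
\eps^3c_\eps^2\,Q''(\xi)=\sum_{m=1}^M\Big(F^m\big(\eps Q(\xi+k_m\eps)-\eps Q(\xi)\big)-F^m\big(\eps Q(\xi)-\eps Q(\xi-k_m\eps)\big)\Big).
\end{equation}
For $n=2$ this is the abstract equation of \cite{CH18}, with the difference operators written out. The $k_m$ may be arbitrary real numbers, and we discard all bonds with $k_m=0$ because they contribute nothing. We expand the forces as
\begin{equation}\label{taylor}
F^m(x)=\alpha^mx+\tfrac12\beta^m(x,x)+\Psi^m(x)
\end{equation}
with matrices $\alpha^m$, symmetric bilinear maps $\beta^m:\R^n\times\R^n\to\R^n$, and cubic remainders $\Psi^m$.

\subsection{Proof strategy and main result}

The squared sound speed $\sigma_0$ is the largest eigenvalue of the matrix $J:=\sum_mk_m^2\alpha^m$. We fix a corresponding eigenvector $e$, not necessarily of unit length, and define
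\begin{equation}\label{munu}
\mu:=\frac1{12}\sum_{m=1}^Mk_m^4\,e\cdot\alpha^me,\qquad
\nu:=\frac12\sum_{m=1}^Mk_m^3\,e\cdot\beta^m(e,e),\qquad
d_1:=\frac{|e|^2}{\mu},\qquad d_2:=\frac\nu\mu .
\end{equation}
The KdV wave is
\begin{equation}\label{kdv}
W_0:=W_*e,\qquad\text{where}\quad W_*(\xi):=\frac{3d_1}{2d_2}\sech^2\big(\tfrac12\sqrt{d_1}\,\xi\big)\quad\text{solves}\quad W_*''=d_1W_*-d_2W_*^2 .
\end{equation}

Our proof rests on two choices. First, the unknown $U$ comprises the velocity profile $W=Q'$ together with its averages over all bonds, that is, the scaled strains. This makes the nonlinearity local. Second, we write $c_\eps^2=\sigma_0+\eps^2$ and count the term $\eps^2W$ as part of the nonlinearity. Then $\eps$ enters the linear part only through a dilation, and \eqref{dde} takes the Fourier form
\[
\widehat U(z)=\eps^2K(\eps z)\,\widehat{G_\eps(U)}(z)
\]
with a fixed matrix function $K$. This function is the sum of a double pole of rank one and a bounded remainder. The pole is invariant under the scaling and produces the ODE in \eqref{kdv}, while the remainder produces an operator of norm $O(\eps^2)$. The splitting is exact, so that no derivative is lost and no consistency error arises.

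\begin{Thm}\label{main}
Let Assumptions \ref{AssF}, \ref{AssK}, and \ref{AssD} below be satisfied. Then there is a constant $C$ such that for all sufficiently small $\eps>0$ and $c_\eps=\sqrt{\sigma_0+\eps^2}$, equation \eqref{dde} has a classical solution $Q_\eps$ whose velocity profile $W_\eps=Q_\eps'$ is even and satisfies
\[
\|W_\eps-W_0\|_2+\|W_\eps'-W_0'\|_2\le C\eps^2 .
\]
\end{Thm}

The hypotheses of \cite[Theorem 1]{CH18} imply ours, so that theorem is contained in the case $n=2$. We also recover the local uniqueness of the wave, see Corollary \ref{unique}.

Several ingredients come from earlier work. The integral equation \eqref{int} is taken from \cite{HML16,CH18}, and Cramer's rule is applied to the matrix symbol in \cite{CH18}. For a single bond, the strain as unknown and the subtraction of poles appear in \cite{FP99}, where the poles move with $\eps$. Inverting a parameter-free nonlocal operator in order to expose a differential operator is a formal device of Collins \cite{Col81}. Rigorous versions are the preconditioning arguments of Jaramillo and Scheel \cite{JS16} and, for systems, of Scheel and Tao \cite{ST19}, which are closest in spirit to ours. Lemma \ref{LemL} is classical, see \cite{FP99,HML16}, and contracting a Sobolev ball in a weaker metric is a device of Kato \cite{Kat87}. Our contribution is the formulation \eqref{sys}, in which all nonlocal operators of the problem are absorbed into one bounded multiplier.

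In \S\ref{sec:ass} we state the assumptions and compare them with those of \cite{CH18}. Theorem \ref{main} is proved in \S\ref{sec:ref}--\S\ref{sec:fp}, and \S\ref{sec:app} contains examples in two and three dimensions.

\section{Abstract existence result}

We write $\|\cdot\|_p$ for the norm in $\sL^p(\R)$ and $\|V\|_{1,2}^2=\|V\|_2^2+\|V'\|_2^2$ for that in $\sH^1(\R)$, also for vector-valued functions, and recall that $\|V\|_\infty\le\|V\|_{1,2}$. Constants $C$ do not depend on $\eps$, which is always positive and sufficiently small.

\subsection{Assumptions}\label{sec:ass}

With $\sinc y=\sin(y)/y$ we set
\begin{equation*}
a_m(y):=\sinc(k_my/2),\qquad D(y):=\sigma_0I-\sum_{m=1}^Mk_m^2\,a_m(y)^2\,\alpha^m .
\end{equation*}

\begin{Ass}[forces]\label{AssF}
The matrices $\alpha^m$ are symmetric, $\Psi^m(0)=0$, and
\[
|\Psi^m(x)-\Psi^m(\tilde x)|\le C\big(|x|^2+|\tilde x|^2\big)|x-\tilde x|
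\]
holds for all $x,\tilde x$ in some neighborhood of the origin.
\end{Ass}

\begin{Ass}[sound speed and KdV wave]\label{AssK}
The eigenvalue $\sigma_0$ is positive and simple, and we have $\mu>0$ and $\nu\ne0$.
\end{Ass}

\begin{Ass}[non-resonance]\label{AssD}
We have $\det D(y)\neq0$ for all real $y\ne0$.
\end{Ass}

Let us check that these conditions follow from Assumptions 4--7 in \cite{CH18}, where $n=2$. Assumptions 4 and 6 there contain our Assumption \ref{AssF}. Denote the entries of $J$ by $c_1=J_{11}$, $c_2=J_{12}$, $c_3=J_{22}$. Assumption 5 there requires $\sigma_0>0$, $c_2\ne0$, $d_1>0$, and $d_2\neq0$. Since $c_2\neq0$, the eigenvalue $\sigma_0$ is simple and we may take $e=(1,\lambda)$ with $\lambda=c_2/(\sigma_0-c_3)$. For this choice, $d_1$, $d_2$, and $W_0$ in \eqref{munu} and \eqref{kdv} are exactly those of \cite{CH18}, and Assumption \ref{AssK} follows. Finally, Assumption 7 there is the bound $T(y)\ge\delta_0\min\{|y|,2\}^2$, with $\delta_0>0$, for the function
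\[
T=(2\sigma_0-c_1-c_3)\big((\sigma_0-c_3)\Sigma_{11}+(\sigma_0-c_1)\Sigma_{22}+2c_2\Sigma_{12}+\det\Sigma\big),
\]
where $\Sigma:=\sum_mk_m^2(1-a_m^2)\alpha^m$. Because $D=D(0)+\Sigma$ and $\det D(0)=0$, the second factor equals $\det D$. Hence Assumption \ref{AssD} holds as well.\footnote{Numbers refer to the arXiv version of \cite{CH18}, in which two misprints have to be corrected. The root in the formula for $\sigma_0$ must contain $4c_2^2$ instead of $c_2^2$, since $\sigma_0$ is introduced as the larger solution of $(c_1-\sigma_0)(c_3-\sigma_0)=c_2^2$. In the first sum defining $T$, the factor $S_{k_m}=1-a_m^2$ must multiply all three summands, as it does in the determinant identity in the proof of Lemma 8 there.}

\subsection{Reformulation in terms of the strains}\label{sec:ref}

We add an index $m=0$ with $k_0:=0$ and $a_0:=1$. For $m=0,\dots,M$, the averaging operator
\[
(\cA_mW)(\xi):=\int_{-1/2}^{1/2}W(\xi+k_m\eps s)\,ds
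\]
has the Fourier symbol $a_m(\eps z)$, and $\cA_0$ is the identity. Our unknown $U=(\cA_0W,\dots,\cA_MW)$ takes values in $\R^N$ with $N=n(M+1)$, whose elements we write in blocks $x=(x^0,\dots,x^M)$. Let $A(y)$ be the $N\times n$ matrix with blocks $a_m(y)I$, and put
\[
K(y):=A(y)D(y)^{-1}A(y)^T\quad(y\ne0),\qquad E:=A(0)e=(e,\dots,e).
\]
The nonlinearity $G_\eps:\R^N\to\R^N$ has the blocks
\begin{equation}\label{defG}
G_\eps^0(x):=-x^0,\qquad G_\eps^m(x):=\eps^{-4}k_m\big(F^m(\eps^2k_mx^m)-\eps^2k_m\alpha^mx^m\big)\quad(m\ge1).
\end{equation}
By \eqref{taylor} we have $G_\eps=G_0+\eps^2P_\eps$, where $G_0^0(x)=-x^0$, $P_\eps^0=0$, and
\[
G_0^m(x)=\tfrac12k_m^3\beta^m(x^m,x^m),\qquad P_\eps^m(x)=\eps^{-6}k_m\Psi^m(\eps^2k_mx^m)\qquad(m\ge1).
\]
In particular, $G_0$ is a quadratic polynomial. Assumption \ref{AssF} shows that $G_\eps$ and $P_\eps$ vanish at the origin and are Lipschitz continuous, uniformly in $\eps$, on the set
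\[
\Omega:=\big\{x\in\R^N\;:\;|x^m|\le\|W_0\|_\infty+1\ \text{ for } m=1,\dots,M\big\}.
\]

\begin{Lem}[strain formulation]\label{LemU}
Let $U\in\sL^2$ take values in $\Omega$, and set $W:=U^0$. Then
\begin{equation}\label{eqU}
\widehat U(z)=\eps^2K(\eps z)\,\widehat{G_\eps(U)}(z)\qquad\text{for almost all } z
\end{equation}
holds if and only if $U^m=\cA_mW$ for all $m$ and the primitive $Q$ of $W$ is a classical solution of \eqref{dde} with $c_\eps^2=\sigma_0+\eps^2$.
\end{Lem}

\begin{proof}
Since $a_0=1$, equation \eqref{eqU} is equivalent to the pair
\[
\widehat U=A(\eps z)\widehat W,\qquad D(\eps z)\widehat W=\eps^2A(\eps z)^T\,\widehat{G_\eps(U)} .
\]
The first identity says that $U^m=\cA_mW$. When we insert \eqref{defG} into the second one, the terms with $\alpha^m$ cancel, and it becomes
\begin{equation}\label{int}
\eps^2(\sigma_0+\eps^2)W=\sum_{m=1}^Mk_m\cA_mF^m(\eps^2k_m\cA_mW).
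\end{equation}
Now we use
\[
k_m\eps\,\cA_mW=Q(\cdot+\tfrac12k_m\eps)-Q(\cdot-\tfrac12k_m\eps),\qquad
k_m\eps\,(\cA_mY)'=Y(\cdot+\tfrac12k_m\eps)-Y(\cdot-\tfrac12k_m\eps).
\]
These formulas show that the right-hand side of \eqref{int} is continuously differentiable, and that \eqref{dde} is $\eps$ times the derivative of \eqref{int}. Conversely, \eqref{dde} implies \eqref{int} up to a constant, which vanishes because both sides lie in $\sL^2$.
\end{proof}

\subsection{Linear main part}

The next lemma is all we need to know about the dispersion relation. It does not involve $\eps$.

\begin{Lem}[double pole]\label{LemK}
The real and even matrix function
\[
H(y):=K(y)-\frac{EE^T}{\mu y^2}
\]
is bounded on $\R\setminus\{0\}$.
\end{Lem}

\begin{proof}
By Assumption \ref{AssD}, $H$ is continuous for $y\neq0$. It stays bounded as $|y|\to\infty$ because $D(y)\to\sigma_0I$ and $|a_m|\le1$. Near the origin we have
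\[
A(y)=A(0)+O(y^2),\qquad D(y)=D(0)+y^2D_2+O(y^4),\qquad D_2:=\tfrac1{12}\textstyle\sum_mk_m^4\alpha^m .
\]
The matrix $D(0)$ is symmetric with kernel $\R e$, so diagonalization shows that its adjugate is $\adj D(0)=\gamma\,ee^T$ with $\gamma\neq0$. Since the derivative of $\det$ at $D(0)$ is $X\mapsto\tr(\adj D(0)\,X)$, we get $\det D(y)=\gamma\,(e\cdot D_2e)\,y^2+O(y^4)$, and $e\cdot D_2e=\mu$ by \eqref{munu}. Cramer's rule now yields
\[
K(y)=\frac{A(y)\,\adj D(y)\,A(y)^T}{\det D(y)}=\frac{\gamma\,EE^T+O(y^2)}{\gamma\mu y^2+O(y^4)}=\frac{EE^T}{\mu y^2}+O(1).\qedhere
\]
\end{proof}

Let $\cH_\eps$ be the Fourier multiplier with symbol $H(\eps z)$. It maps real even functions to real even functions, and by Plancherel's theorem its norm on both $\sL^2$ and $\sH^1$ is at most $\sup|H|$. Since
\[
\eps^2K(\eps z)=\frac{EE^T}{\mu z^2}+\eps^2H(\eps z),
\]
a function $U$ as in Lemma \ref{LemU} solves \eqref{eqU} if and only if there is a scalar function $w\in\sH^2$ with
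\begin{equation}\label{sys}
U=wE+\eps^2\cH_\eps G_\eps(U),\qquad -\mu w''=E\cdot G_\eps(U).
\end{equation}
Indeed, the second equation means $\widehat w=E\cdot\widehat{G_\eps(U)}/(\mu z^2)$, and with this formula the first one is \eqref{eqU}. If \eqref{eqU} holds, the function $w$ so defined lies in $\sL^2$ by the first equation and then in $\sH^2$ by the second.

\subsection{Leading order problem and its linearization}

From \eqref{munu} we obtain
\[
E\cdot G_0(wE)=-|e|^2w+\nu w^2 .
\]
For $\eps=0$, the system \eqref{sys} therefore reduces to the ODE in \eqref{kdv}, and it is solved by $w=W_*$ and $U=U_*:=W_*E$. The linearization of this ODE is
\begin{equation*}
\cL v:=-\mu v''-\big(E\cdot G_0'(U_*)E\big)v=-\mu v''+|e|^2v-2\nu W_*v .
\end{equation*}

\begin{Lem}[non-degeneracy of the KdV wave]\label{LemL}
The operator $\cL:\sH^2_\even\to\sL^2_\even$ has a bounded inverse.
\end{Lem}

\begin{proof}
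The operator $-\mu\partial^2+|e|^2$ is an isomorphism between these spaces. Multiplication by the decaying function $W_*$ is compact from $\sH^2$ to $\sL^2$ by Rellich's theorem. By the Fredholm alternative it thus suffices to prove injectivity. Let $v\in\sH^2_\even$ solve $\cL v=0$. Then $v$ is smooth with $v'(0)=0$. Since also $\cL W_*'=0$, the Wronskian $vW_*''-v'W_*'$ is constant, and being integrable it vanishes. As $W_*''(0)\neq0$, this gives $v(0)=0$, and hence $v=0$.
\end{proof}

\subsection{Nonlinear fixed-point argument}\label{sec:fp}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Equation for the corrector}: We write $U=U_*+V$ and $w=W_*+v$ with even functions $V$ and $v$, and abbreviate
\begin{align*}
\cY_\eps[V]&:=\eps^2\cH_\eps G_\eps(U_*+V),\\
\cR_\eps[V]&:=G_\eps(U_*+V)-G_0(U_*)-G_0'(U_*)V=\tfrac12G_0''(V,V)+\eps^2P_\eps(U_*+V),
\end{align*}
where the bilinear map $G_0''$ is constant. Because $-\mu W_*''=E\cdot G_0(U_*)$, the system \eqref{sys} reads
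\[
V=vE+\cY_\eps[V],\qquad -\mu v''=E\cdot\big(G_0'(U_*)V+\cR_\eps[V]\big).
\]
Inserting the first equation into the term $G_0'(U_*)V$ turns the second one into an equation for $\cL v$. By Lemma \ref{LemL}, the system is thus equivalent to
\begin{equation}\label{fix}
V=\cF_\eps[V]:=\cY_\eps[V]+E\,\cL^{-1}\Big(E\cdot\big(G_0'(U_*)\cY_\eps[V]+\cR_\eps[V]\big)\Big).
\end{equation}

\underline{Estimates}: For $0<\rho\le1$ we equip
\[
B_\rho:=\big\{V\in\sH^1_\even\;:\;\|V\|_{1,2}\le\rho\big\}
\]
with the $\sL^2$-metric. This space is complete, since closed balls in $\sH^1$ are weakly compact. Let $V,\tilde V\in B_\rho$. Then $|V|,|\tilde V|\le\rho$ pointwise, so $U=U_*+V$ and $U_*+\tilde V$ take values in $\Omega$. The Lipschitz bound for $G_\eps$ gives $|G_\eps(U)|\le C|U|$ and $|(G_\eps(U))'|\le C|U'|$ almost everywhere, and hence $\|G_\eps(U)\|_{1,2}\le C$. Using also the bound for $\cH_\eps$ and the Lipschitz bound for $P_\eps$, we find
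\begin{align*}
\|\cY_\eps[V]\|_{1,2}&\le C\eps^2,&\|\cY_\eps[V]-\cY_\eps[\tilde V]\|_2&\le C\eps^2\|V-\tilde V\|_2,\\
\|\cR_\eps[V]\|_2&\le C(\eps^2+\rho^2),&\|\cR_\eps[V]-\cR_\eps[\tilde V]\|_2&\le C(\eps^2+\rho)\|V-\tilde V\|_2 .
\end{align*}
The matrix function $G_0'(U_*)$ is even and bounded, and $\cL^{-1}$ maps $\sL^2_\even$ boundedly into $\sH^2_\even$. Therefore $\cF_\eps[V]$ is even, and there is a constant $C_0$, independent of $\eps$ and $\rho$, such that
\begin{equation}\label{est}
\|\cF_\eps[V]\|_{1,2}\le C_0(\eps^2+\rho^2),\qquad
\|\cF_\eps[V]-\cF_\eps[\tilde V]\|_2\le C_0(\eps^2+\rho)\|V-\tilde V\|_2 .
\end{equation}

\underline{Conclusion}: We choose $\rho:=2C_0\eps^2$ and let $\eps$ be so small that $\rho\le1$ and $C_0(\eps^2+\rho)\le\frac12$. By \eqref{est}, $\cF_\eps$ maps $B_\rho$ into itself and is a contraction, so it has a fixed point $V_\eps\in B_\rho$. Then $U_*+V_\eps$ solves \eqref{sys} and hence \eqref{eqU}. By Lemma \ref{LemU}, its zeroth block $W_\eps:=W_0+V_\eps^0$ is the velocity profile of a solution to \eqref{dde}. It is even and satisfies $\|W_\eps-W_0\|_{1,2}\le2C_0\eps^2$.
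\end{proof}

The same estimate gives uniqueness, in a larger ball than in \cite[Theorem 16]{CH18}.

\begin{Cor}[local uniqueness]\label{unique}
For small $\eps$, the only even velocity profile $W$ of a solution to \eqref{dde} with speed $c_\eps$ and $\|W-W_0\|_2\le\eps$ is $W_\eps$.
\end{Cor}

\begin{proof}
Set $U^m:=\cA_mW$ and $V:=U-U_*$. For $m\ge1$, the Cauchy--Schwarz inequality gives
\[
\|V^m\|_\infty\le|k_m\eps|^{-1/2}\|W-W_0\|_2+|k_m\eps|\,\|W_0'\|_\infty\le C\eps^{1/2}.
\]
Thus $U$ takes values in $\Omega$, and $V$ solves \eqref{fix} by Lemma \ref{LemU} and the equivalences above. Since $G_\eps$ is linear in $x^0$, the second estimate in \eqref{est} only requires $V,\tilde V\in\sL^2_\even$ with $|V^m|,|\tilde V^m|\le\rho$ for $m\ge1$. Applying it with $\tilde V=V_\eps$ and $\rho=C\eps^{1/2}$ shows that $V=V_\eps$.
\end{proof}

\section{Applications to different lattices}\label{sec:app}

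This section is not needed for Theorem \ref{main}. Assumption \ref{AssF} holds whenever the $F^m$ are gradients of potentials that are smooth near the origin. The remaining hypotheses were tested numerically in \cite{CH18} for prestressed square, diamond, and triangle lattices. For unstressed springs they can be checked by hand.

\begin{Lem}[stable bonds]\label{LemS}
Suppose that all $\alpha^m$ are symmetric and positive semidefinite, and that $\sigma_0$ is positive and simple. Then $\mu>0$, and Assumption \ref{AssD} holds.
\end{Lem}

\begin{proof}
Since $\sum_mk_m^2\,e\cdot\alpha^me=\sigma_0|e|^2>0$, one of these nonnegative terms is positive, and so is $\mu$. For $y\ne0$, both $D(0)$ and $\Sigma(y)=\sum_mk_m^2(1-a_m(y)^2)\alpha^m$ are positive semidefinite. The first has kernel $\R e$, and $e\cdot\Sigma(y)e>0$. Hence $D(y)=D(0)+\Sigma(y)$ is positive definite.
\end{proof}

We consider harmonic springs at their rest length, that is, $|b_m|=1$ and $F^m=\nabla\phi_m$ with $\phi_m(x)=\frac12(|b_m+x|-1)^2$. Taylor expansion gives
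\[
\alpha^m=b_mb_m^T,\qquad x\cdot\beta^m(x,x)=3\,(b_m\cdot x)\big(|x|^2-(b_m\cdot x)^2\big).
\]
By Lemma \ref{LemS}, it remains to check that $\sigma_0$ is positive and simple and that $\nu\neq0$. If $e=\kappa$ is a unit vector, then $\nu=\frac32\sum_mk_m^4(1-k_m^2)$.

\subsection{Triangle lattice}
The three bonds point in the directions $0$ and $\pm\pi/3$. For $\kappa=(\cos\theta,\sin\theta)$ we compute
\[
J=\tfrac38\big(I+2\kappa\kappa^T\big),\qquad\sigma_0=\tfrac98,\qquad e=\kappa,\qquad
\mu=\tfrac1{128}(10+\cos6\theta),\qquad\nu=\tfrac9{64}(2-\cos6\theta).
\]
Theorem \ref{main} thus provides solitary waves in every direction.

\subsection{Face-centered cubic lattice}
Here $n=3$, and the six bonds are $(1,\pm1,0)$, $(1,0,\pm1)$, and $(0,1,\pm1)$, each divided by $\sqrt2$. For $\kappa=(1,0,0)$ we find $J=\operatorname{diag}(1,\frac12,\frac12)$, $e=\kappa$, and $\nu=\frac34$. The conditions on $\sigma_0$ and $\nu$ persist under small changes of $\kappa$, so Theorem \ref{main} applies to an open set of directions.

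\end{document}
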